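\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{Hyperbolic knots with a long meridian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct hyperbolic knots in the 3-sphere whose meridians have length arbitrarily close to $3(1+\sqrt5)/2=4.854\ldots$ on the maximal cusp. This disproves the conjecture that the meridian of a hyperbolic knot has length at most $4$.
\end{abstract}

\maketitle

\section{Introduction}

For a hyperbolic knot $K$ in $S^3$, denote by $m(K)$ the length of a meridian on the boundary of the maximal cusp. Meridional filling gives $S^3$, so $m(K)\le 6$ by the 6-Theorem of I. Agol \cite{Agol} and M. Lackenby \cite{Lackenby}. C. Adams, A. Colestock, J. Fowler, W. Gillam and E. Katerman \cite{ACFGK} improved this to $6-7/c$, where $c$ is the crossing number, and showed that $m(K)<3$ if $K$ is alternating. Bounds for adequate knots are given in \cite{BK}. J. Purcell \cite{Purcell} proved that $m(K)<4$ for a large class of knots coming from generalized augmented links, and found families for which $m(K)$ tends to $4$. To our knowledge no longer meridian has been found, and it has been conjectured that $m(K)\le 4$ for every hyperbolic knot; see \cite{BK}, \cite{HP} and the survey \cite{FKP} for this problem.

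Longer slopes are known in related situations. M. Goerner \cite{Goerner} found links with many components whose meridians are all longer than $4$. N. Hoffman and Purcell \cite{HP} obtained reducible slopes of length close to $10/\sqrt3$, starting from dense horoball packings on planar surfaces. Neither construction gives a knot in $S^3$.

In this note we show that the conjecture is false. We give sequences of hyperbolic knots for which $m(K)$ tends to $3\varphi=4.854\ldots$, where $\varphi=(1+\sqrt5)/2$. For any $p\ge2$, the knots can be taken to have period $p$. The supremum of $m(K)$ therefore lies between $3\varphi$ and $6$; we do not determine it.

The plan resembles that of M. Eudave-Mu\~noz and M. Teragaito \cite{EMT}, who use the Montesinos trick to obtain knots with a large toroidal surgery. They assemble a tangle from pieces separated by Conway spheres. The spheres carry the desired feature, one filling collapses everything to a trivial knot, and the example is a lift under the cover branched along that trivial knot. Here the tangle corresponds to a link exterior, and the Conway spheres to totally geodesic punctured spheres, which control the size of a cusp. The collapse comes from the light bulb trick: a knot that meets a nonseparating sphere of $S^1\times S^2$ once is a core, however it is tangled.

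Several ideas are borrowed. A well packed planar surface is used as in \cite{HP}. Our pieces are made by removing half-spaces over a circle pattern, as in \cite{Brooks} and \cite{FPS}, and we glue along thrice-punctured spheres as in \cite{Adams}. Surrounding a prescribed piece of geometry with a complicated knot is the method of Purcell and J. Souto \cite{PS}. The point here is that the surrounding curves can all be removed by long Dehn fillings that give $S^3$.

\section{The examples}

We first build a hyperbolic manifold with one thick cusp and with boundary consisting of thrice-punctured spheres. We then complete it to a link exterior that has infinitely many trivializing fillings.

Let $Y$ be a compact oriented 3-manifold whose boundary is a union of spheres, possibly empty. Let $G\subset Y$ be a disjoint union of circles and of a graph whose vertices are trivalent in the interior of $Y$ and univalent on $\partial Y$. Let $E(Y,G)$ be obtained from $Y$ by deleting $G$ and a small open ball around each trivalent vertex. We call $(Y,G)$ a \emph{block} if $E(Y,G)$ is given a complete hyperbolic metric of finite volume with totally geodesic boundary. Each trivalent vertex then contributes a thrice-punctured sphere to the boundary, and each edge contributes an annular cusp whose core is the meridian of the edge.

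If boundary spheres of blocks are identified by orientation-reversing isometries of the punctured spheres, the result is again a block. It is complete because cusp cross-sections with the same meridian length match up. A collection of edges and circles of $G$ is \emph{$\ell$-thick} if their cusps have horoball neighborhoods with disjoint interiors on which the meridians have length $\ell$, and which meet the boundary only in the corresponding cusps of the boundary surfaces. This property is preserved when $\ell$-thick edges are glued to $\ell$-thick edges.

Let $Q$ be the part of the upper half-plane above the semicircles joining consecutive integers, modulo translation by $3$. It is a once-punctured ideal triangle. Let $\Pi$ be the double of $Q$ along its three sides. This is a sphere with five punctures, two \emph{poles} and three on the equator. There are isometries of $\Pi$ that preserve each pole and isometries that exchange the poles, and both kinds occur with either orientation behavior. All our gluings of copies of $\Pi$ take poles to poles.

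Let $\Sigma$ be a punctured sphere tiled by regular ideal $k$-gons, glued so that the midpoints of sides match. We regard the tiling $T$ as a graph in $S^2$ whose vertices are the punctures, and we assume that every vertex has degree $1$ or $3$. From $S^2\times[-1,1]$ remove an open ball around $(v,0)$ for each vertex $v$ of degree $3$. In what remains, take the union of the \emph{horizontal} graph $T\times\{0\}$ and the \emph{vertical} strands $\{v\}\times[-1,1]$ over all vertices. Call this pair the \emph{layer} $L(T)$. A vertex of $T$ of degree $1$ gives a trivalent vertex of the layer.

\begin{lemma}\label{layer}
The layer $L(T)$ is a block. The boundary spheres $S^2\times\{\pm1\}$ are isometric to $\Sigma$ by projection. The sphere around a vertex of degree $3$ is isometric to $\Pi$, with its poles on the vertical strand. The vertical edges over the vertices of degree $3$ are $6\cos(\pi/k)$-thick.
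\end{lemma}

\begin{proof}
Put $h=2\cos(\pi/k)<2$. Write $\Sigma=\{y>0\}/\Gamma$ and lift the tiling to the upper half-plane. At each ideal vertex take the horodisk whose boundary passes through the midpoints of the sides ending there. These are the Ford disks of a Hecke group. Their interiors are disjoint, and they touch exactly at the midpoints of the sides. Take also the disk inscribed in each polygon. The two families of disks cover the upper half-plane, inscribed disks touch exactly at the midpoints of the sides, and two disks from different families are disjoint or orthogonal.

If a given vertex is placed at $\infty$, we can normalize so that its horodisk is $\{y\ge1\}$ and the sides ending there are the lines $x=jh$, $j\in\mathbb Z$. The inscribed disks of the adjacent polygons have radius $h/2$ and centers $((j+\frac12)h,1)$. The other horodisks have radius at most $1/2$. The other inscribed disks lie below semicircles of diameter less than $h$.

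In the upper half-space $\{(x,y,z):z>0\}$, take the region $y\ge0$ and remove the open half-spaces over all these disks. Let $B$ be the quotient by $\Gamma$. It has finite volume. Using the geodesics normal to the plane $y=0$, we identify $B$ with $\Sigma\times[0,1]$ minus the midpoints of the edges in $\Sigma\times\{1\}$. The bottom is totally geodesic. The top consists of an ideal $k$-gon for each tile and a once-punctured ideal $d$-gon for each vertex of degree $d$, and adjacent faces meet at right angles. In the normalization above, the punctured $d$-gon is the part of the plane $y=1$ above a row of semicircles of diameter $h$, modulo translation by $dh$. For $d=3$ it is isometric to $Q$.

Double $B$ along the $k$-gons of its top. The complement of these $k$-gons in the top is a neighborhood of the graph $T$, so the double is the manifold $E$ associated with $L(T)$. Each punctured $d$-gon doubles to a totally geodesic sphere. This is $\Pi$ if $d=3$, and a thrice-punctured sphere if $d=1$.

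Finally, consider the horoball $\{z\ge1\}$ and the corresponding horoballs at the other vertices. They meet the plane $y=0$ in a copy of the Ford packing, so their interiors are disjoint. Every hemisphere bounding a removed half-space has radius less than $1$. Hence $\{z\ge 1\}$ meets only the faces $y=0$ and $y=1$. Its cross-section in $B$ is an annulus of circumference $dh$ and width $1$.
\end{proof}

We need two ways of filling in a sphere $\Pi$. In the first, the vertical strand passes straight through. Let the \emph{cap} be a 3-ball containing a vertical diameter and, disjoint from it, a horizontal triangle encircling the diameter, with an edge from each corner of the triangle to the boundary.

\begin{lemma}\label{cap}
The cap is a block whose boundary sphere is isometric to $\Pi$, with its poles on the diameter. The diameter is $\ell$-thick for every $\ell<6$.
\end{lemma}

\begin{proof}
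Take the part of the slab $0\le y\le\frac12$ above the hemispheres of radius $\frac12$ centered at the points $(j+\frac12,0)$ and $(j,\frac12)$, $j\in\mathbb Z$. Divide by the translation $x\mapsto x+3$. We get a right-angled triangular antiprism with its axis removed. The faces $y=0$ and $y=\frac12$ are copies of $Q$, and the other six faces are ideal triangles.

Double it along the face $y=\frac12$ and the three faces centered on $y=0$. The face $y=0$ doubles to $\Pi$, and the three remaining faces double to thrice-punctured spheres. With the axis restored, the double is $S^3$ minus a neighborhood of the planar graph whose vertices are these four faces and whose edges are the ideal vertices. This graph is the 1-skeleton of a tetrahedron, so the double is the manifold $E$ associated with the cap. The horoball on which the meridian has length $\ell$ is $\{z\ge3/\ell\}$, and it misses the hemispheres when $\ell<6$.
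\end{proof}

In the second way, the vertical strand becomes attached to the horizontal graph.

\begin{lemma}\label{connector}
There is a block $(Y_C,G_C)$, the \emph{connector}, with the following properties:
\begin{enumerate}
\item $Y_C$ is $S^1\times S^2$ minus an open ball, and its boundary sphere is isometric to $\Pi$.
\item $G_C$ has no circle components, and some cycle of $G_C$ meets a nonseparating sphere $S^*\subset Y_C$ exactly once.
\item If the edges meeting $S^*$ are deleted from $G_C$, the remaining graph is connected and contains all five points of $G_C\cap\partial Y_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a regular ideal hexagon and, at each of three alternate vertices, glue together the two sides that meet there. The result is a sphere $\Sigma^*$ with four punctures $x_1,\dots,x_4$. The graph of its tiling is a tripod, with one vertex of degree $3$ and three of degree $1$.

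Every hyperbolic four-punctured sphere has a Klein four-group of isometries acting transitively on the punctures. These are the M\"obius maps that induce the double transpositions. So for each $i$, the same surface $\Sigma^*$ has a tiling $T_i$ of this kind in which the vertex of degree $3$ is $x_i$.

Stack the layers $L(T_2)$, $L(T_1)$, $L(T_3)$ in this order by the identity of $\Sigma^*$. Glue the top of $L(T_3)$ to the bottom of $L(T_2)$, and let $S^*$ be the sphere along which this is done. Fill the copies of $\Pi$ in $L(T_2)$ and $L(T_3)$ with caps, and leave the one in $L(T_1)$ as boundary. This gives (1). Every vertical strand contains a trivalent vertex, so there are no circle components. The strand over $x_4$ is a cycle meeting $S^*$ once, which gives (2).

For (3), the horizontal graph of $L(T_2)$, together with the graph in its cap, is connected. It has vertices on the strands over $x_1,x_3,x_4$. The same holds for $L(T_3)$, with vertices on the strands over $x_1,x_2,x_4$. The three equatorial punctures of the boundary are joined to the vertices of $L(T_1)$ over $x_2,x_3,x_4$. Without crossing $S^*$, the first of these vertices is joined vertically to the graph of $L(T_3)$, the second to the graph of $L(T_2)$, and the third to both. The two poles are joined to these same graphs by the strand over $x_1$.
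\end{proof}

Now let $D$ be the tiling of the 20-punctured sphere by twelve regular ideal pentagons in the pattern of the dodecahedron. Here $6\cos(\pi/5)=3\varphi$. Fix a vertex $a$ of $D$, and give ten of the other 19 vertices the sign $+$ and nine the sign $-$. Any two of these 19 vertices have a common non-neighbor among them. So we can choose a tree $\mathcal T$ on the 19 vertices, each of whose 18 edges joins vertices that are \emph{not} adjacent in $D$.

For each edge $\{b,c\}$ of $\mathcal T$, take a copy of $L(D)$ and treat its twenty spheres $\Pi$ as follows.
\begin{itemize}
\item Glue a connector to the sphere at $a$.
\item Glue the sphere at $b$ to the sphere at $c$. Match the upper pole of the first with the lower pole of the second if $b$ and $c$ have the same sign, and with its upper pole otherwise.
\item Fill the other 17 spheres with caps.
\end{itemize}
Stack these 18 layers cyclically, using the identity to glue the top of each to the bottom of the next. The result is a block $(Y,G)$ with $Y$ closed. Let $S_0$ be one of the spheres between consecutive layers. Let $S_1,\dots,S_{36}$ be the 18 spheres $S^*$ of the connectors and the 18 spheres that come from identifying $b$ with $c$.

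\begin{prop}\label{block}
The block $(Y,G)$ has the following properties:
\begin{enumerate}
\item $G$ is the disjoint union of a knot $K$ and a connected trivalent graph $\mathcal G$.
\item $K$ is $3\varphi$-thick, and the corresponding horoball neighborhood touches itself.
\item $Y$ is a connected sum of $37$ copies of $S^1\times S^2$. The spheres $S_0,\dots,S_{36}$ are disjoint, and for each $i\ge1$ there is a cycle of $\mathcal G$ that meets $S_i$ once and misses the other spheres.
\item $S_0$ meets $\mathcal G$ in one point, on a nonseparating edge $e_0$. The algebraic intersection number of $S_0$ and $K$ is $\pm1$.
\end{enumerate}
\end{prop}

\begin{proof}
If the spheres at $b$ and $c$ were capped in every layer, the strands over the 19 signed vertices would form 19 circles. Identifying the spheres at $b$ and $c$ instead cuts the circles through $b$ and $c$ and joins them to each other. Since $\mathcal T$ is a tree, we obtain a single circle $K$. By the choice of poles, $K$ can be oriented to run upward over the positive vertices and downward over the negative ones. So its intersection number with $S_0$ is $\pm1$.

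The graph of the dodecahedron is 3-connected, so it stays connected when $b$ and $c$ are removed. In the layer of $\{b,c\}$, every other vertex has been replaced by a connected graph attached to its three horizontal edges. By Lemma \ref{connector}(3), this remains true when the edges meeting $S^*$ are deleted. Call the connected graph obtained in this way $\mathcal G_{bc}$.

Since $b$ and $c$ are not adjacent, the six horizontal edges at $b$ and $c$ join in pairs to form three arcs with endpoints on $\mathcal G_{bc}$. Each arc crosses the identified sphere once. The strand over $a$ joins the connectors of consecutive layers, cyclically. This proves (1) and (4).

The stack is $S^1\times S^2$, and each connector and each identification adds one summand $S^1\times S^2$. For a sphere $S^*$, the required cycle is given by Lemma \ref{connector}(2). For an identified sphere, close up one of the three arcs by a path in $\mathcal G_{bc}$. This proves (3).

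The knot $K$ consists of vertical edges of the layers $L(D)$ and diameters of caps, so it is $3\varphi$-thick by Lemmas \ref{layer} and \ref{cap}. The horoballs at two adjacent signed vertices touch at the midpoint of the edge of $D$ between them. This proves (2).
\end{proof}

We now complete $E(Y,G)$ to a link exterior. A compact orientable 3-manifold is \emph{excellent} if it is irreducible, boundary-irreducible, Haken, not a ball, and every incompressible annulus or torus in it is boundary-parallel. We use two results of R. Myers \cite[Theorem 1.1 and Lemma 2.1]{Myers}.
\begin{itemize}
\item In a compact connected orientable 3-manifold without boundary spheres, every properly embedded arc is homotopic, relative to its endpoints, to an arc with excellent exterior.
\item Suppose that excellent manifolds are glued along incompressible subsurfaces of their boundaries. If each component of these subsurfaces has negative Euler characteristic, and the rest of the boundary is incompressible, then the result is excellent.
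\end{itemize}

Let $V$ be a regular neighborhood of $\mathcal G$. Let $V_0$ be obtained from $V$ by removing the 1-handle around $e_0$. It is connected and disjoint from $S_0$. Perturb the cycles of Proposition \ref{block}(3) to disjoint knots $\alpha_1,\dots,\alpha_{36}$ in $V_0$, so that $\alpha_i$ meets $S_i$ once and misses the other spheres.

In the exterior of $\alpha_1\cup\dots\cup\alpha_{36}$ in $V_0$, choose an arc that joins the two feet of the removed handle and has excellent exterior $O$. Let $A$ be the union of this arc and the core of the handle. Then $A$ meets $S_0$ once. It may meet the other spheres many times.

For each edge $e\ne e_0$ of $\mathcal G$, let $D_e$ be a meridian disk of $V$ dual to $e$ and disjoint from all the $S_i$, and let $c_e=\partial D_e$. Define $M$ to be the complement in $Y$ of the link
\[
K\cup A\cup\alpha_1\cup\dots\cup\alpha_{36}\cup\bigcup_{e\ne e_0}c_e .
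\]
A \emph{trivializing filling} of $M$ consists of the following slopes. On each $c_e$, take the meridian plus any multiple of the longitude lying on $D_e$. On each $\alpha_i$ and on $A$, take any slope at distance one from the meridian. The cusp of $K$ is left unfilled. There are infinitely many choices on each filled cusp.

\begin{theorem}\label{link}
The manifold $M$ has the following properties:
\begin{enumerate}
\item $M$ is hyperbolic, and the meridian of $K$ has length $3\varphi$ on the maximal cusp of $K$.
\item Every trivializing filling turns $Y$ into $S^3$. The core $U$ of the solid torus attached to $A$ is a trivial knot, and its linking number with $K$ is $\pm1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $P\subset\partial V$ be the union of the pairs of pants around the vertices of $\mathcal G$. Then $P\subset\partial O$. The rest of $\partial O$ consists of the tori around the $\alpha_i$, an annulus around each $c_e$, and the annulus around the chosen arc. All of these surfaces are incompressible in $O$.

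The double of $O$ along $P$ is therefore excellent, and its boundary consists of tori. It is hyperbolic by Thurston's theorem \cite{Thurston2}, and $P$ may be taken totally geodesic \cite{Adams}. So $O$, with the annuli and tori as cusps, has a hyperbolic metric with totally geodesic boundary $P$.

The manifold $M$ is the union of $O$ and $E(Y,G)$ along $P$. Every homeomorphism between hyperbolic thrice-punctured spheres is isotopic to an isometry, so the two metrics glue to a complete hyperbolic metric on $M$. The horoball neighborhood of Proposition \ref{block}(2) lies in $E(Y,G)$ and touches itself. Hence it is the maximal cusp of $K$ in $M$.

(2) Filling $c_e$ amounts to twisting along $D_e$. The disks $D_e$ are disjoint from each other, from $K$, and from all the $S_i$. So after these fillings the ambient manifold is still $Y$. The knots $A$ and $\alpha_i$ have been twisted, but their meridians and their intersections with the spheres are unchanged. We keep their names.

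Recall the light bulb trick: if a knot in $S^1\times S^2$ meets a nonseparating sphere once, its exterior is a solid torus, and the punctured sphere is a meridian disk of it. Hence any surgery on the knot at distance one from the meridian gives $S^3$.

A regular neighborhood of $S_i\cup\alpha_i$ is $S^1\times S^2$ minus a ball. These neighborhoods, for $1\le i\le36$, are disjoint from each other and from $S_0$. The filling on $\alpha_i$ turns the $i$-th one into a ball. It does not matter that $A$ and $K$ may pass through it. The resulting manifold $Y'$ satisfies $Y\cong Y'\,\#\,36(S^1\times S^2)$, so $Y'\cong S^1\times S^2$.

In $Y'$, the knot $A$ still meets the sphere $S_0$ once. By the light bulb trick again, filling $A$ gives $S^3$, and the exterior of $U$ is a solid torus with meridian disk contained in $S_0$. So $U$ is trivial, and the linking number is given by Proposition \ref{block}(4).
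\end{proof}

Choose a sequence of trivializing fillings in which the slopes tend to infinity on every filled cusp. Let $K_j\cup U_j\subset S^3$ be the resulting links. Fix $p\ge1$, and let $\pi\colon S^3\to S^3$ be the $p$-fold cyclic cover branched along the trivial knot $U_j$. Since the linking number is $\pm1$, the preimage $\tilde K_j=\pi^{-1}(K_j)$ is a knot. We call it the covering knot. For $p=1$ it is $K_j$ itself, and for $p\ge2$ it has period $p$.

\begin{theorem}\label{main}
\begin{enumerate}
\item For all large $j$, the knot $\tilde K_j$ is hyperbolic, and infinitely many of these knots are distinct.
\item $m(\tilde K_j)\to3\varphi=4.854\ldots$ as $j\to\infty$. In particular, there are infinitely many hyperbolic knots in $S^3$ whose meridian has length greater than $4.85$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal O_j$ be the orbifold with underlying space $S^3- K_j$ and cone angle $2\pi/p$ along $U_j$. It is a Dehn filling of $M$, and it is covered by $S^3-\tilde K_j$. Write $M=\mathbb H^3/\Gamma$, with the cusp of $K$ at $\infty$.

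We apply Thurston's hyperbolic Dehn surgery theorem (\cite{Thurston}, \cite[Chapter E]{BP}, and \cite{DM} for orbifolds). For large $j$ it gives $\mathcal O_j=\mathbb H^3/\Gamma_j$, with the cusp of $K_j$ at $\infty$. The holonomy representations converge to that of $M$, the groups $\Gamma_j$ converge geometrically to $\Gamma$, and the lengths of the cores of the filling tend to zero. So $S^3-\tilde K_j$ is hyperbolic and its shortest geodesic has length tending to zero. This proves (1).

Represent isometries by matrices $\left(\begin{smallmatrix}r&s\\t&u\end{smallmatrix}\right)$ of determinant one. Let $\kappa(\Gamma)$ be the infimum of $|t|$ over the elements of $\Gamma$ that do not fix $\infty$. The maximal cusp of $K$ is then the quotient of the horoball of height $1/\kappa(\Gamma)$. Normalize so that $\kappa(\Gamma)=1$. By Theorem \ref{link}(1), the meridian is a translation by a number $\tau$ with $|\tau|=3\varphi$. The meridians of $K_j$ are translations by numbers $\tau_j\to\tau$.

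The meridian of $K_j$ lifts to a meridian of $\tilde K_j$. Since $\tilde K_j$ is connected, $\mathcal O_j$ and $S^3-\tilde K_j$ determine the same family of horoballs in $\mathbb H^3$. Hence
\[
m(\tilde K_j)=|\tau_j|\,\kappa(\Gamma_j),
\]
and it remains to show that $\kappa(\Gamma_j)\to1$.

Some element of $\Gamma$ has $|t|=1$, and it is a limit of elements of the $\Gamma_j$. So $\limsup\kappa(\Gamma_j)\le1$.

Suppose that, for some $\varepsilon>0$ and infinitely many $j$, there is $g_j\in\Gamma_j$ with $0<|t_j|\le1-\varepsilon$. By Shimizu's lemma, $|t_j|\ge1/|\tau_j|$. The lattices of translations of the $\Gamma_j$ converge to that of $\Gamma$. After multiplying $g_j$ on both sides by such translations, which does not change $t_j$, we may assume that $r_j/t_j$ and $u_j/t_j$ are bounded. Then all entries of $g_j$ are bounded, and a subsequence converges. By geometric convergence the limit lies in $\Gamma$. It has $0<|t|<1$, which is a contradiction. This proves (2).
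\end{proof}

\section{Properties of the examples}

Unlike the knots of \cite{EMT}, our knots have no nontrivial exceptional surgery when $j$ is large. The boundary of the maximal cusp of $K$ in $M$ is a union of Euclidean annuli whose cores are meridians. By the proof of Lemma \ref{layer}, each of the 19 strands in each of the 18 layers contributes two annuli of width $1$. Any slope other than the meridian crosses all of them, so its length is at least $684$. The cusps of the $K_j$ converge to this one, and the cusp of $\tilde K_j$ is a cover with the same meridian. So for large $j$ every nonmeridional slope of $\tilde K_j$ is longer than $6$. By the 6-Theorem and geometrization, every nontrivial surgery on $\tilde K_j$ is hyperbolic.

The examples form twist families. The trivial knot $U_j$ bounds a disk that meets $K_j$ in 19 points, namely the part of $S_0$ outside a neighborhood of $A$. Changing the slope on $A$ twists $K_j$ along this disk. In $M$ the disk is the totally geodesic dodecahedral surface, and the limit $3\varphi$ is the length of the horocycles in its Ford packing. The volumes of the $K_j$ are bounded by the volume of $M$.

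The dodecahedron was chosen because its vertices have degree $3$, which is the case covered by Lemma \ref{connector}. There are spheres with better packings. Tiled by regular ideal polygons, the icosahedron has horocycles of length $5$, and the snub dodecahedron has horocycles of length $4+\varphi$. We have not found connectors for these tilings. It is natural to ask whether every horoball packing of a planar surface with equal cusps is approximated by meridians of knots. If so, the packings of \cite{HP} would give meridians of length close to $10/\sqrt3$.

\end{document}
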